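\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}

\title[Cohen--Macaulay algebras of deformed power sums]{Cohen--Macaulay algebras of deformed power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A_\lambda$ be the algebra generated by the weighted power sums $\lambda_1x_1^s+\dots+\lambda_Nx_N^s$, $s\ge1$, and let $A_\lambda^\pm$ be its Laurent version. When the weights take two values, these algebras come from the deformed Calogero--Moser--Sutherland problem of type $\mathfrak{gl}(n,m)$. We find all complex weights for which they are Cohen--Macaulay. We also find all partitions $\lambda$ for which the arrangement $X_\lambda$ of subspaces with groups of equal coordinates is Cohen--Macaulay. This answers the classification questions of Brookner, Corwin, Etingof and Sam, and proves their conjecture on the exceptional parameters and the conjecture of Etingof and Rains on $X_\lambda$. The main tool is an explicit resolution of the algebra of quasi-invariants, valid for every value of the deformation parameter.
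\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The quantum Calogero--Moser--Sutherland (CMS) operator of type $A_{n-1}$ and its integrals act on the symmetric polynomials, an algebra freely generated by $n$ power sums. For the root system of the Lie superalgebra $\mathfrak{gl}(n,m)$ this operator has a deformation \cite{SV}
\begin{align*}
\mathcal L={}&\sum_{i=1}^n(x_i\partial_{x_i})^2+k\sum_{j=1}^m(y_j\partial_{y_j})^2
-k\sum_{i<l}\frac{x_i+x_l}{x_i-x_l}(x_i\partial_{x_i}-x_l\partial_{x_l})\\
&-\sum_{j<l}\frac{y_j+y_l}{y_j-y_l}(y_j\partial_{y_j}-y_l\partial_{y_l})
-\sum_{i,j}\frac{x_i+y_j}{x_i-y_j}(x_i\partial_{x_i}-ky_j\partial_{y_j}),
\end{align*}
where $n,m\ge1$ and $k$ is a non-zero complex number. The place of the symmetric polynomials is now taken by the algebra $\Lambda_{n,m}$ of {\it quasi-invariants}. It consists of the $S_n\times S_m$-invariant polynomials $f$ such that
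\begin{equation}\label{qi}
(\partial_{x_i}-k\partial_{y_j})f=0\quad\text{on the hyperplane } x_i=y_j
\end{equation}
for all $i,j$. The Laurent polynomials with the same properties form an algebra $\Lambda^\pm_{n,m}$. For $k\notin\mathbb Q$, Sergeev \cite{Ser} described the spectral decomposition of $\Lambda_{n,m}^\pm$ and proved that this algebra is generated by the deformed power sums
\begin{equation}\label{dps}
p_s=k(x_1^s+\dots+x_n^s)+y_1^s+\dots+y_m^s,\qquad s=\pm1,\pm2,\dots
\end{equation}
He also proposed to study Laurent versions of the more general algebras considered by Etingof and Rains \cite{ER}.

The basic algebras of this kind are obtained by allowing arbitrary weights. For $\lambda=(\lambda_1,\dots,\lambda_N)\in(\C^*)^N$ put
$$
p_s=\lambda_1x_1^s+\dots+\lambda_Nx_N^s,\qquad
A_\lambda=\C[p_1,p_2,\dots],\qquad A_\lambda^\pm=\C[p_{\pm1},p_{\pm2},\dots].
$$
We write repeated weights as powers, so that \eqref{dps} corresponds to $\lambda=(k^n,1^m)$. If $\lambda$ is a partition of $M$, let $X_\lambda\subset\C^M$ be the union of the subspaces on which some $\lambda_1$ coordinates are equal, some other $\lambda_2$ coordinates are equal, and so on. Then $A_\lambda=\C[X_\lambda]^{S_M}$.

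The central problem about these objects is to decide when they are Cohen--Macaulay. (For us a Cohen--Macaulay ring is Noetherian by definition.) Sergeev and Veselov \cite{SV} conjectured that $A_{(k^n,1^m)}$ is Cohen--Macaulay for generic $k$. Etingof, Gorsky and Losev \cite{EGL} settled the case of $X_{(a^r,1^s)}$ by means of rational Cherednik algebras. From this Brookner, Corwin, Etingof and Sam \cite{BCES} deduced the conjecture of \cite{SV}. They excluded many other $\lambda$, asked for the complete lists of Cohen--Macaulay $X_\lambda$ and $A_\lambda$ (Questions 1.1 and 2.8), and predicted the exceptional values of $k$ (Conjecture 4.8). Etingof and Rains \cite{ER} proved the Cohen--Macaulay property for $A_{(k+1,k^n,1^m)}$ with generic $k$ and for $X_{(2a,a^s)}$, and conjectured a list for $X_\lambda$ (Conjecture 5.3).

In this paper we obtain both lists. There are three obstacles. The first is that the proofs just mentioned start from integer values of $k$ and use semicontinuity, so they do not locate the exceptional values. Jack polynomials do not help at positive rational $k$, where they have poles. The second is that several branches of $\Spec A_\lambda$ may pass through one point, so it is not clear that the Cohen--Macaulay property survives when some of the weights are removed. The third is that the failure of this property for $X_\lambda$ is often invisible on the invariants. For instance, $A_{(4,4,2)}$ is Cohen--Macaulay, but $X_{(4,4,2)}$ turns out not to be.

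Let us put
$$
\Sigma_{n,m}=\{a/b\mid a,b\in\Z,\ 1\le a\le m,\ 1\le b\le n\}.
$$
We write $\pm k\notin\Sigma_{n,m}$ if neither $k$ nor $-k$ belongs to this set. Our main results are the following two theorems.

\begin{thm}\label{main}
For $\lambda\in(\C^*)^N$ the following conditions are equivalent.

$1)$ The algebra $A_\lambda$ is Cohen--Macaulay.

$2)$ The algebra $A^\pm_\lambda$ is Cohen--Macaulay.

$3)$ No non-empty subsum of $\lambda$ is zero, and $A_\lambda$ coincides with the algebra $Q_\lambda$ of quasi-invariants from Definition \ref{Q}.

$4)$ Up to the order and a common factor, $\lambda$ is one of the following collections, where $n,m\ge1$ and $k\ne0$:

\quad {\rm a)} $(1^N)$ or $(2^n,1^m)$;

\quad {\rm b)} $(k^n,1^m)$ with $\pm k\notin\Sigma_{n,m}$;

\quad {\rm c)} $(k+1,k^n,1^m)$ with $\pm k\notin\Sigma_{n+1,m+1}$.
\end{thm}

In particular, a finitely generated algebra $A_{(k^n,1^m)}$ fails to be Cohen--Macaulay exactly when $k\in\Sigma_{n,m}\setminus\{1,2,\frac12\}$. This is Conjecture 4.8 of \cite{BCES}.

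\begin{thm}\label{arr}
Let $\lambda$ be a partition with at least three parts. Then $X_\lambda$ is Cohen--Macaulay if and only if $\lambda$ is $(a^r,1^s)$ with $0\le s<a$, or $(2^r,1^s)$, or $(2a,a^s)$.
\end{thm}

This is Conjecture 5.3 of \cite{ER}. The new part is the necessity. For one or two parts $X_\lambda$ is a line or the product of a line and a reduced curve, so it is always Cohen--Macaulay.

Theorem \ref{main} rests on a description of the quasi-invariants which holds for all values of the parameter.

\begin{thm}\label{quasi}
Let $k\ne0$ be arbitrary. Then:

$1)$ The algebra $\Lambda_{n,m}$ has the finite resolution \eqref{res}, and its Hilbert series does not depend on $k$.

$2)$ If $-k\notin\Sigma_{n,m}$, then $\Lambda_{n,m}$ and $\Lambda^\pm_{n,m}$ are Cohen--Macaulay. Otherwise they are not Noetherian.

$3)$ The algebra $\Lambda_{n,m}$ is generated by the sums \eqref{dps} with $s>0$ if and only if $k\notin\Sigma_{n,m}$.

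$4)$ The algebra $\Lambda^\pm_{n,m}$ is generated by all the sums \eqref{dps} if and only if $\pm k\notin\Sigma_{n,m}$.
\end{thm}

Generation was known for $k\notin\mathbb Q_{>0}$ in the polynomial case \cite[Theorem 2]{SV} and for $k\notin\mathbb Q$ in the Laurent case \cite{Ser}.

The idea of the proof is to treat all $n$ and $m$ at once. The sum of the graded duals of the spaces $\Lambda_{n,m}$ is the ring of functions on the formal solutions of the equation
$$
U'V-kUV'=0.
$$
This ring is a complete intersection for every $k$, and its Koszul complex gives the resolution. The set $\Sigma_{n,m}$ appears because $U=z^a$, $V=z^b$ is a solution exactly when $a=kb$. The duality between such rings and symmetric polynomials with conditions on diagonals goes back to Feigin and Stoyanovsky \cite{FS}. See \cite{DF,DFMM} for its use in the study of arc spaces, where the algebras $A_\lambda$ also occur.

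Here is the plan. Section 2 describes the local structure of $A_\lambda$. In Section 3 we construct the resolution, and in Section 4 we finish the proof of Theorem \ref{quasi}. Theorems \ref{main} and \ref{arr} are proved in Sections 5 and 6. Section 7 applies the method to the invariants of the super Weyl groupoid and to the $q,t$-deformed power sums.

\section{Weighted power sums and quasi-invariants}

Let $P=\C[x_1,\dots,x_N]$, $P^\pm=\C[x_1^{\pm1},\dots,x_N^{\pm1}]$ and $\partial_i=\partial/\partial x_i$.

\begin{definition}
A collection $\lambda$ is called admissible if $\sum_{i\in I}\lambda_i\ne0$ for every non-empty subset $I\subset\{1,\dots,N\}$.
\end{definition}

The collection $(k^n,1^m)$ is admissible exactly when $-k\notin\Sigma_{n,m}$. For $A_\lambda$ the next lemma is contained in \cite[Section 2]{BCES}.

\begin{lemma}\label{fin}
$1)$ If $\lambda$ is admissible, then $P$ is a finite $A_\lambda$-module, $P^\pm$ is a finite $A^\pm_\lambda$-module, and both $A_\lambda$ and $A_\lambda^\pm$ are finitely generated.

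$2)$ If $\lambda$ is not admissible, then $A_\lambda$ and $A^\pm_\lambda$ are not Noetherian.
\end{lemma}

\begin{proof}
Suppose that $\lambda$ is admissible. Grouping equal coordinates and using the Vandermonde determinant, we see that $0$ is the only common zero of $p_1,\dots,p_N$. So every $x_i$ is integral over $\C[p_1,\dots,p_N]$, and similarly every $x_i^{-1}$ is integral over $\C[p_{-1},\dots,p_{-N}]$. The first statement follows by the Artin--Tate lemma.

Now let $\sum_{i\in I}\lambda_i=0$, where $1\in I$. Consider the curve $\gamma(z)$ given by $x_i=z$ for $i\in I$ and $x_i=1$ for $i\notin I$. All the $p_s$ are constant on it. Let $B\subset P^\pm$ be any subalgebra which contains $p_1,p_2,\dots$ and consists of functions constant on $\gamma$. Let $\mathfrak m\subset B$ be the maximal ideal of the functions vanishing on $\gamma$. The linear map
\begin{equation}\label{curve}
f\mapsto(\partial_1f)(\gamma(z))
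\end{equation}
kills the constants and $\mathfrak m^2$, and it sends $p_s$ to $s\lambda_1z^{s-1}$. So $\mathfrak m/\mathfrak m^2$ is infinite dimensional, and $B$ is not Noetherian.
\end{proof}

In the rest of this section $\lambda$ is admissible. To a point $e\in\C^N$ we attach the measure
$$
\xi(e)=\lambda_1\delta_{e_1}+\dots+\lambda_N\delta_{e_N}.
$$
Its support is exactly $\{e_1,\dots,e_N\}$, its total mass is fixed, and the numbers $p_s(e)$ are its moments. Hence the closed points of $\Spec A_\lambda$ are these measures, and the closed points of $\Spec A_\lambda^\pm$ are the ones supported in $\C^*$.

Translation of all the variables by the same number preserves $A_\lambda$. If $\bar x=p_1/\sum\lambda_i$, then $A_\lambda$ is generated by $\bar x$ and the central moments
$$
\bar p_s=\sum_i\lambda_i(x_i-\bar x)^s,\qquad s\ge2 .
$$
The central moments generate the subalgebra of translation invariant elements.

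Let us fix a closed point $\xi$ and denote completion at $\xi$ by a hat. We have
$$
\widehat P=\prod_{\xi(e)=\xi}\C[[x_1-e_1,\dots,x_N-e_N]],
$$
so the elements of $\widehat P$ are families $(f_e)$ of power series. For a point $c$ in the support of $\xi$, the {\it local power sum} $p_{s,c}\in\widehat P$ is the family with components
$$
\sum_{i:\,e_i=c}\lambda_i(x_i-c)^s .
$$

\begin{lemma}\label{local}
$1)$ The ring $\widehat A_\lambda$ is the closed subalgebra of $\widehat P$ generated by the local power sums. If $\xi$ is supported in $\C^*$, the same is true for the completion of $A_\lambda^\pm$.

$2)$ The algebra $A_\lambda$ is Cohen--Macaulay if and only if $A^\pm_\lambda$ is.
\end{lemma}

\begin{proof}
Since $P$ is finite over $A_\lambda$, the ring $\widehat A_\lambda$ is the closure of $A_\lambda$ in $\widehat P$. For a polynomial $\phi$ in one variable we have
$$
\sum_i\lambda_i\phi(x_i)=\mathrm{const}+\sum_c\sum_{s\ge1}\frac{\phi^{(s)}(c)}{s!}\,p_{s,c}.
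$$
The Taylor coefficients of $\phi$ at the points $c$ can be prescribed up to any finite order. This proves the first statement for $A_\lambda$, and Laurent polynomials $\phi$ give it for $A_\lambda^\pm$. Every measure can be translated into $\C^*$. So the two algebras have the same completed local rings, which proves the second statement.
\end{proof}

\begin{definition}\label{Q}
The algebra $Q_\lambda$ consists of the polynomials $f\in P$ with the following properties, for all distinct indices $i,j,l$.

{\rm(Q1)} If $\lambda_i=\lambda_j$, then $f$ is symmetric in $x_i$ and $x_j$.

{\rm(Q2)} $(\lambda_j\partial_i-\lambda_i\partial_j)f=0$ on the hyperplane $x_i=x_j$.

{\rm(Q3)} If $\lambda_l=\lambda_i+\lambda_j$, then
$f|_{x_i=x_j=u,\,x_l=v}=f|_{x_i=x_j=v,\,x_l=u}$.
\end{definition}

Conditions of this type appear in \cite[Proposition 4.4]{ER}. Clearly $A_\lambda\subset Q_\lambda$. Conditions (Q1) and (Q3) equate the values of $f$ at points which have the same measure. Each of the three conditions describes the kernel of an $A_\lambda$-linear map from $P$ to a finite module. Since completion is exact, $\widehat Q_\lambda$ consists of the families $(f_e)$ which satisfy the same three conditions.

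\begin{proposition}\label{S2}
If $A_\lambda$ is Cohen--Macaulay, then $A_\lambda=Q_\lambda$.
\end{proposition}

\begin{proof}
Let us show that $\widehat A_\lambda=\widehat Q_\lambda$ whenever the support of $\xi$ has at least $N-1$ points. If it has $N$ points, then all the $e$ with $\xi(e)=\xi$ differ by permutations of equal weights. By (Q1), both rings are then the ring of power series in the $N$ elements $p_{1,c}$.

Suppose that it has $N-1$ points. Every $e$ over $\xi$ has exactly one pair of equal coordinates $e_i=e_j$. The unordered pair of weights $\lambda_i,\lambda_j$ does not depend on $e$. Indeed, another pair would give an equality of multisets
$$
\{\lambda_i+\lambda_j,\lambda_{i'},\lambda_{j'}\}=\{\lambda_{i'}+\lambda_{j'},\lambda_i,\lambda_j\},
$$
and $\lambda_i+\lambda_j$ differs from $\lambda_i$ and $\lambda_j$. So, up to permutations of equal weights, the points $e$ correspond to the atoms $c$ of $\xi$ of mass $\lambda_i+\lambda_j$.

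At such a point take as coordinates the list $v$ of all the $N-1$ elements $p_{1,c'}$, together with $u=x_i-x_j$. Then $\partial_u$ is proportional to $\lambda_j\partial_i-\lambda_i\partial_j$. An element of $\widehat Q_\lambda$ is therefore a collection of series $f_c(v,u)$ such that $f_c(v,0)$ does not depend on $c$ and $\partial_uf_c(v,0)=0$. If $\lambda_i=\lambda_j$, these series are also even in $u$.

The second and third central moments of the part of the measure near $c$ belong to $\widehat A_\lambda$ by Lemma \ref{local}. On the branch corresponding to $c$ they are equal to
$$
\frac{\lambda_i\lambda_j}{\lambda_i+\lambda_j}\,u^2,\qquad
\frac{\lambda_i\lambda_j(\lambda_j-\lambda_i)}{(\lambda_i+\lambda_j)^2}\,u^3,
$$
and on the other branches they vanish. Together with $v$ they topologically generate all the collections described above.

Thus $Q_\lambda/A_\lambda$ is supported in codimension at least two. If it were non-zero, it would have an associated prime $\mathfrak p$ of height at least two. Since $Q_\lambda$ is torsion free, the local ring $(A_\lambda)_{\mathfrak p}$ would have depth at most one, which is impossible.
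\end{proof}

\section{Resolution of the algebra of quasi-invariants}

In this section and the next one $\lambda=(k^n,1^m)$ and $N=n+m$.

\begin{definition}
For $0\le r\le\min(n,m)$ let $C^r$ be the space of polynomials
$$
f(x_1,\dots,x_{n-r};\,y_1,\dots,y_{m-r};\,z_1,\dots,z_r)
$$
which are symmetric in $x$, symmetric in $y$ and skew-symmetric in $z$. For larger $r$ put $C^r=0$. Define $d:C^r\to C^{r+1}$ by
$$
(df)(x;y;z_0,\dots,z_r)=\sum_{i=0}^r(-1)^i(\partial_{x'}-k\partial_{y'})
f(x,x';y,y';z_0,\dots,\widehat{z_i},\dots,z_r)\Big|_{x'=y'=z_i}.
$$
\end{definition}

Let $p_s$ act on $C^r$ as multiplication by its restriction
$$
k\sum_i x_i^s+\sum_j y_j^s+(k+1)\sum_l z_l^s
$$
to the subspace on which $r$ pairs of variables coincide. The map $d$ is $A_\lambda$-linear because $p_s$ satisfies \eqref{qi}. The kernel of $d$ on $C^0$ is $\Lambda_{n,m}$.

\begin{thm}\label{exact}
For every $k\ne0$ the sequence
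\begin{equation}\label{res}
0\longrightarrow\Lambda_{n,m}\longrightarrow C^0\stackrel{d}{\longrightarrow}C^1\stackrel{d}{\longrightarrow}\cdots\stackrel{d}{\longrightarrow}C^{\min(n,m)}\longrightarrow0
\end{equation}
is an exact complex.
\end{thm}

To prove it we pass to the dual spaces. Introduce the series
$$
U(z)=\sum_{i\ge0}U_iz^i,\qquad V(z)=\sum_{j\ge0}V_jz^j
$$
with independent commuting coefficients. Then $U'V-kUV'=\sum_{l\ge1}F_lz^{l-1}$, where
\begin{equation}\label{F}
F_l=\sum_{i+j=l}c_{ij}U_iV_j,\qquad c_{ij}=i-kj .
\end{equation}
We will use only the following property of the coefficients.

\smallskip
$(*)$ {\it The set of $(i,j)\in\Z_{\ge0}^2$ with $c_{ij}=0$ is either $\{(0,0)\}$, or the set of all non-negative integer multiples of a pair $(a,b)$ of positive integers.}
\smallskip

The second case occurs when $k=a/b>0$, with the fraction in lowest terms. Let us put
$$
R=\C[U_0,U_1,\dots,V_0,V_1,\dots]/(F_1,F_2,\dots),\qquad
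T_L=\C[U_0,\dots,U_L,V_0,\dots,V_L].
$$
These rings are graded by the degree in $U$, by the degree in $V$ and by the {\it weight}, where $U_i$ and $V_i$ have weight $i$. We write $R(n,m)$ for the part of $R$ of bidegree $(n,m)$. In weights at most $L$ the ring $R$ coincides with $T_L/(F_1,\dots,F_L)$.

\begin{lemma}\label{regular}
The elements $F_1,\dots,F_L$ form a regular sequence in $T_L$.
\end{lemma}

\begin{proof}
These elements are homogeneous, so it suffices to prove that their zero set has codimension at least $L$. Stratify the affine space by the orders of vanishing $i$ and $j$ of the truncated series $U$ and $V$, giving order $L+1$ to the zero series. The stratum $(i,j)$ has codimension $i+j$, so we may assume that $i+j<L$.

Suppose that the zero set meets this stratum. Then $c_{ij}=0$, since $F_{i+j}=c_{ij}U_iV_j$ on the stratum when $i+j>0$. By $(*)$ we get $c_{i+h,j}\ne0$ for all $h>0$. On the stratum,
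$$
F_{i+j+h}=c_{i+h,j}U_{i+h}V_j+(\text{terms involving only } V \text{ and } U_i,\dots,U_{i+h-1}).
$$
So the equations with $h=1,\dots,L-i-j$ successively determine $U_{i+h}$. They cut out a subset of codimension $L-i-j$ in the stratum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Let $K=\C[U_i,V_j]\otimes\bigwedge[\theta_1,\theta_2,\dots]$ be the Koszul complex with differential $\partial\theta_l=F_l$. Here $\theta_l$ has bidegree $(1,1)$ and weight $l$. By Lemma \ref{regular}, applied in each weight, $K$ is a resolution of $R$.

Put $\Theta(z)=\sum_l\theta_lz^{l-1}$, so that $\partial\Theta=U'V-kUV'$. Let $K_r(n,m)$ be the part of $K$ of bidegree $(n,m)$ and of degree $r$ in the $\theta_l$. Its weight spaces are finite dimensional. To an element $\varphi$ of its graded dual we attach the polynomial
\begin{equation}\label{dual}
\varphi\big(U(x_1)\cdots U(x_{n-r})\,V(y_1)\cdots V(y_{m-r})\,\Theta(z_1)\cdots\Theta(z_r)\big).
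\end{equation}
This identifies the graded dual of $K_r(n,m)$ with $C^r$, and functionals of weight $D$ go to polynomials of degree $D-r$. By the Leibniz rule the transpose of $\partial$ is $d$. So \eqref{res} is the graded dual of the exact sequence $K_\bullet(n,m)\to R(n,m)\to0$.
\end{proof}

In particular, $\Lambda_{n,m}$ is the graded dual of $R(n,m)$.

\begin{corollary}\label{CMq}
$1)$ Put $(u)_r=(1-u)\cdots(1-u^r)$. For every $k\neq0$ the Hilbert series of $\Lambda_{n,m}$ is
$$
h_{n,m}(u)=\sum_{r=0}^{\min(n,m)}\frac{(-1)^ru^{r(r+1)/2}}{(u)_{n-r}(u)_{m-r}(u)_r}.
$$

$2)$ If $-k\notin\Sigma_{n,m}$, then $\Lambda_{n,m}$ is Cohen--Macaulay, and the $A_\lambda$-module $C^0/\Lambda_{n,m}$ has depth at least $N-1$ at the irrelevant ideal.
\end{corollary}

\begin{proof}
The first statement is the Euler characteristic of \eqref{res} with respect to the weight.

If $-k\notin\Sigma_{n,m}$, then by Lemma \ref{fin} the polynomial ring of any subspace of $\C^N$ is a finite $A_\lambda$-module. The module $C^r$ is a direct summand of such a ring in $N-r$ variables. Hence $\depth C^r=N-r$. Let $Z^r$ be the kernel of $d$ on $C^r$. From the exact sequences
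$$
0\to Z^r\to C^r\to Z^{r+1}\to0
$$
we get $\depth Z^r\ge N-r$ by descending induction. It remains to note that $Z^0=\Lambda_{n,m}$ has dimension $N$ and that $Z^1\cong C^0/\Lambda_{n,m}$.
\end{proof}

\section{Generation by the deformed power sums}

Let $\tau(z)=\sum_{s\ge1}\tau_sz^s$, where $\tau_s$ is a new variable of weight $s$. The substitution
\begin{equation}\label{psi}
U(z)\mapsto U_0e^{k\tau(z)},\qquad V(z)\mapsto V_0e^{\tau(z)}
\end{equation}
solves the equation $U'V=kUV'$. So it defines a homomorphism
$$
\psi:R\longrightarrow\C[U_0,V_0,\tau_1,\tau_2,\dots].
$$

\begin{lemma}\label{kernel}
$1)$ The space $\Lambda_{n,m}/A_\lambda$ is the graded dual of $R(n,m)\cap\ker\psi$.

$2)$ An element of $R$ lies in $\ker\psi$ if and only if it is killed by a power of $U_0$. The same is true with $V_0$ instead of $U_0$.
\end{lemma}

\begin{proof}
We have
$$
\psi\big(U(x_1)\cdots U(x_n)V(y_1)\cdots V(y_m)\big)=U_0^nV_0^m\exp\Big(\sum_{s\ge1}\tau_sp_s\Big).
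$$
So the functionals which factor through $\psi$ correspond under \eqref{dual} exactly to the linear combinations of monomials in the $p_s$. This proves the first statement.

After inverting $U_0$, the relation $F_l=c_{0l}U_0V_l+\dots$ expresses $V_l$ through the other variables. Hence $R[U_0^{-1}]=\C[U_0^{\pm1},U_1,U_2,\dots,V_0]$. The passage from $U_1,U_2,\dots$ to $\tau_1,\tau_2,\dots$ is an invertible triangular change of variables. So $\psi$ becomes an isomorphism after inverting $U_0$. The argument for $V_0$ is the same.
\end{proof}

The method of the next proof is standard in the study of symmetric algebras of modules, cf. \cite{Av}.

\begin{lemma}\label{torsion}
Suppose that $c_{ij}\ne0$ for all $1\le i\le m$ and $j\ge0$. Then multiplication by $U_0$ is injective on $\bigoplus_{n'\ge0}R(n',m)$.
\end{lemma}

\begin{proof}
Take any $L\ge m$. Let $E$ be the part of $T_L/(F_1,\dots,F_L)$ of degree $m$ in $V$. It is a finite module over $B=\C[U_0,\dots,U_L]$. The $F_l$ are linear in $V$, so by Lemma \ref{regular} the Koszul complex gives a free resolution of $E$ of length at most $m$. It is enough to prove that $U_0$ is not a zero divisor on $E$.

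Assume the contrary. Then $U_0$ lies in an associated prime $\mathfrak p$ of $E$. By the Auslander--Buchsbaum formula,
\begin{equation}\label{AB}
\operatorname{ht}\mathfrak p=\operatorname{pd}E_{\mathfrak p}\le m .
\end{equation}
So there is an index $i$ such that $U_0,\dots,U_{i-1}\in\mathfrak p$ and $U_i\notin\mathfrak p$, and it satisfies $1\le i\le\operatorname{ht}\mathfrak p\le m$. Modulo $\mathfrak p$ we have
$$
F_{i+j}=c_{ij}U_iV_j+(\text{a combination of }V_0,\dots,V_{j-1}),\qquad 0\le j\le L-i,
$$
where $c_{ij}\ne0$. Hence $F_i,\dots,F_L$ are a part of a basis of the free $B_{\mathfrak p}$-module spanned by $V_0,\dots,V_L$.

The quotient of $B_{\mathfrak p}[V_0,\dots,V_L]$ by these linear forms is again a polynomial ring over $B_{\mathfrak p}$. The Koszul complex of $F_1,\dots,F_{i-1}$ over this quotient has the same homology as the localised Koszul complex of $F_1,\dots,F_L$. Its part of degree $m$ is therefore a free resolution of $E_{\mathfrak p}$. So $\operatorname{pd}E_{\mathfrak p}\le i-1<\operatorname{ht}\mathfrak p$, which contradicts \eqref{AB}.
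\end{proof}

For the opposite case we need a theorem of Wiebe (see \cite[Section 2.3]{BH}). Let $g_1,\dots,g_L$ be a regular system of parameters of a regular local ring, and let $F_l=\sum_iM_{li}g_i$, $1\le l\le L$, be a system of parameters. Then $\det M\notin(F_1,\dots,F_L)$.

\begin{lemma}\label{wiebe}
Suppose that the pair $(a,b)$ in $(*)$ exists and that $a\le m$, $b\le n$. Then $R(n,m)\cap\ker\psi$ contains a non-zero element of weight
\begin{equation}\label{D}
D=an+bm+1-(a-1)(b-1).
\end{equation}
\end{lemma}

\begin{proof}
Since $c_{ab}=0$, every term of $F_1,\dots,F_{a+b}$ contains one of the $a+b$ variables $U_0,\dots,U_{a-1},V_0,\dots,V_{b-1}$. So we can write
$$
F_l=\sum_{i<a}\alpha_{li}V_{l-i}\,U_i+\sum_{j<b}\beta_{lj}U_{l-j}\,V_j,\qquad 1\le l\le a+b,
$$
with constants $\alpha_{li},\beta_{lj}$, where variables with negative indices are zero. Let $W$ be the determinant of the square matrix $(\alpha_{li}V_{l-i}\mid\beta_{lj}U_{l-j})$. It has bidegree $(b,a)$ and weight
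$$
\binom{a+b+1}2-\binom a2-\binom b2=ab+a+b .
$$
By Cramer's rule $U_0W=0$ in $R$. Therefore $W'=WU_a^{n-b}V_b^{m-a}$ lies in $R(n,m)\cap\ker\psi$, and its weight is $D$. It remains to show that $W'\ne0$.

Take $L\ge D$ and consider the $L$ elements
\begin{equation}\label{rsp}
U_0,\dots,U_{a-1},\quad V_0,\dots,V_{b-1},\quad F_{a+b+1},\dots,F_L
\end{equation}
of $T_L$. They vanish at the point $U=z^a$, $V=z^b$. Their differentials at this point are independent, because $c_{a+h,b}\ne0$ for $h>0$. Let $\mathfrak q$ be the prime ideal of the component of their zero set through this point. Then \eqref{rsp} is a regular system of parameters of $(T_L)_{\mathfrak q}$. By Lemma \ref{regular}, $F_1,\dots,F_L$ is a system of parameters, and the transition determinant is $W$. By Wiebe's theorem $W$ is non-zero in $(T_L)_{\mathfrak q}/(F_1,\dots,F_L)$. Since $U_a$ and $V_b$ are invertible in this ring, $W'\ne0$ as well.
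\end{proof}

\begin{proof}[Proof of Theorem \ref{quasi}]
The first statement is contained in Theorem \ref{exact} and Corollary \ref{CMq}.

Let us prove the third statement. If $k\notin\Sigma_{n,m}$, then either the pair $(a,b)$ in $(*)$ does not exist, or $a>m$, or $b>n$. In the first two cases $\Lambda_{n,m}=A_\lambda$ by Lemmas \ref{kernel} and \ref{torsion}. In the last case we interchange $U$ and $V$. If $k\in\Sigma_{n,m}$, then by Lemmas \ref{kernel} and \ref{wiebe} the spaces $\Lambda_{n,m}$ and $A_\lambda$ differ in degree $D$.

Now let us prove the second and the fourth statements. Suppose first that $-k\notin\Sigma_{n,m}$. Then $\Lambda_{n,m}$ and $\Lambda^\pm_{n,m}$ are finite modules over $A_\lambda$ and $A_\lambda^\pm$. Their completions at a measure supported in $\C^*$ coincide, since both consist of the $S_n\times S_m$-invariant families satisfying \eqref{qi}. By Lemma \ref{local} the completions of $A_\lambda$ and $A^\pm_\lambda$ coincide too. So $\Lambda_{n,m}^\pm$ is Cohen--Macaulay together with $\Lambda_{n,m}$. Since $A_\lambda$ and $\Lambda_{n,m}$ are stable under translations, we also see that $\Lambda^\pm_{n,m}=A^\pm_\lambda$ if and only if $\Lambda_{n,m}=A_\lambda$.

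Finally, let $k=-a/b$ with $1\le a\le m$ and $1\le b\le n$. Consider the curve $\gamma(z)$ on which $x_1=\dots=x_b=y_1=\dots=y_a=z$ and the other coordinates are equal to $1$. For a quasi-invariant $f$ we have on this curve
$$
\frac{d}{dz}f(\gamma(z))=b\,\partial_{x_1}f+a\,\partial_{y_1}f=(bk+a)\,\partial_{y_1}f=0 .
$$
By the proof of Lemma \ref{fin}, the algebras $\Lambda_{n,m}$ and $\Lambda^\pm_{n,m}$ are not Noetherian. The map \eqref{curve} sends $A_\lambda^\pm$ into the span of the $z^{s-1}$ with $s\ne0$. But it sends the quasi-invariant $(x_1\cdots x_n)^a(y_1\cdots y_m)^{-b}$ to $az^{-1}$. Hence $\Lambda^\pm_{n,m}\ne A_\lambda^\pm$.
\end{proof}

\section{Classification of the Cohen--Macaulay algebras}

We begin with the family c) of Theorem \ref{main}. The first part of the next proof is the argument of Etingof and Rains \cite[Section 4]{ER}, which Theorem \ref{quasi} allows us to apply to all the required $k$.

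\begin{proposition}\label{three}
Let $n,m\ge2$, $-k\notin\Sigma_{n,m}$ and $\mu=(k+1,k^{n-1},1^{m-1})$.

$1)$ If $k\notin\Sigma_{n,m}$, then $A_\mu$ is Cohen--Macaulay.

$2)$ If $k\in\Sigma_{n,m}$ and $k\ne1,2,\frac12$, then $A_\mu\ne Q_\mu$.
\end{proposition}

\begin{proof}
Let $\lambda=(k^n,1^m)$, and let $\rho$ be the restriction to the hyperplane $x_n=y_m=z$. Then $\rho(A_\lambda)=A_\mu$. Put $\Delta=\prod_{i,j}(x_i-y_j)$. Since $k\ne-1$, a quasi-invariant which vanishes on $x_i=y_j$ is divisible by $(x_i-y_j)^2$. So the kernel of $\rho$ on $\Lambda_{n,m}$ is $\Delta^2C^0$, and we have an exact sequence
$$
0\longrightarrow\rho(\Lambda_{n,m})\longrightarrow C^0/\Delta^2C^0\longrightarrow C^0/\Lambda_{n,m}\longrightarrow0 .
$$
The middle term has depth $n+m-1$. The last one has depth at least $n+m-1$ by Corollary \ref{CMq}. Therefore $\rho(\Lambda_{n,m})$ is Cohen--Macaulay of dimension $n+m-1$. If $k\notin\Sigma_{n,m}$, it coincides with $A_\mu$ by Theorem \ref{quasi}.

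To prove the second statement, let us first check that $\rho(\Lambda_{n,m})\subset Q_\mu$. Condition (Q1) is clear. By our assumptions on $k$, the only relation $\mu_l=\mu_i+\mu_j$ is the one between the weights $k+1$, $k$ and $1$. So (Q3) follows from the $S_n\times S_m$-symmetry. Condition (Q2) needs to be checked only for the pairs $(z,x_1)$ and $(z,y_1)$. For $x_1=z$ we have
$$
\big(k\partial_z-(k+1)\partial_{x_1}\big)\rho(f)=k\,\partial_{x_n}f+k\,\partial_{y_m}f-(k+1)\partial_{x_1}f=0,
$$
since $\partial_{x_1}f=\partial_{x_n}f=k\,\partial_{y_m}f$ there. The pair $(z,y_1)$ is treated in the same way.

Write $k=a/b$ in lowest terms. By Lemma \ref{wiebe}, the spaces $\Lambda_{n,m}$ and $A_\lambda$ differ in the degree $D$ given by \eqref{D}. We claim that $D<2nm$. If $a,b\ge2$, then $(a-1)(b-1)\ge2$ and $D\le2nm-1$. If $b=1$, then $D\le nm+m+1<2nm$, and the case $a=1$ is similar. Since $\deg\Delta^2=2nm$, the map $\rho$ is injective on $\Lambda_{n,m}$ in degree $D$. Hence $A_\mu\ne\rho(\Lambda_{n,m})$, and so $A_\mu\ne Q_\mu$.
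\end{proof}

In the next three lemmas we assume that $\lambda$ is admissible and $A_\lambda=Q_\lambda$. For a subcollection $\mu=(\lambda_1,\dots,\lambda_l)$ we choose distinct non-zero numbers $c_{l+1},\dots,c_N$ and work at the point
$$
\xi=\xi(e^0),\qquad e^0=(0,\dots,0,c_{l+1},\dots,c_N).
$$
Any $e$ with $\xi(e)=\xi$ has at most $l$ zero coordinates. If it has exactly $l$, then their weights form the collection $\mu$, and the remaining coordinates are distinct.

\begin{lemma}\label{descent}
Let $(g_e)\in\widehat Q_\lambda$, and suppose that $g_{e^0}$ is a homogeneous polynomial $g(x_1,\dots,x_l)$. Then $g\in A_\mu$.
\end{lemma}

\begin{proof}
By Lemma \ref{local}, the family $(g_e)$ is a limit of polynomials in the local power sums. Take the component at $e^0$ and put $x_i=c_i$ for $i>l$. Then the $p_{s,0}$ become the generators of $A_\mu$, and the other local power sums vanish. So $g$ is a limit of elements of $A_\mu$. Since $A_\mu$ is graded, $g\in A_\mu$.
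\end{proof}

\begin{lemma}\label{triple}
Let $\mu=(\lambda_1,\lambda_2,\lambda_3)$ consist of distinct numbers. Then one of them is the sum of the other two, and $\mu$ is not proportional to a permutation of $(3,2,1)$.
\end{lemma}

\begin{proof}
Let $g\in Q_\mu$ be translation invariant and homogeneous of degree $D\ge2$. We first prove that $g\in A_\mu$. By (Q3), the value of $g$ at a point of $\C^3$ depends only on the corresponding measure.

Let $\xi(e)=\xi$ and $I=\{i\mid e_i=0\}$. The weights $\lambda_I=(\lambda_i)_{i\in I}$ are obtained from $\mu$ by merging some entries into their sum. This is clear if $|I|$ is $3$ or $1$. If $|I|=2$, then exactly one non-zero atom of $\xi$ carries two indices $i,j$. Comparing $e$ with $e^0$ we get an equality of multisets
$$
\mu\cup\{\lambda_i+\lambda_j\}=\lambda_I\cup\{\lambda_i,\lambda_j\}.
$$
Hence $\lambda_I=\{\lambda_i+\lambda_j,\nu\}$ and $\mu=\{\lambda_i,\lambda_j,\nu\}$ for some $\nu$, as claimed.

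So we can define $g_e$ as the value of $g$ on the measure $\sum_{i\in I}\lambda_i\delta_{x_i}$. It is a polynomial in the $x_i$, $i\in I$, obtained from $g$ by renaming and identifying variables. The family $(g_e)$ satisfies (Q1) and (Q3), because it depends only on the part of the measure near $0$. Condition (Q2) at $e$ is trivial unless $i,j\in I$. For $|I|=3$ it holds because $g\in Q_\mu$. For $|I|=2$ it holds because $g_e$ is a multiple of $(x_i-x_j)^D$. By Lemma \ref{descent} we get $g\in A_\mu$.

Now let us count dimensions. The translation invariant forms of degree $D$ in three variables make up a space of dimension $D+1$. On this space (Q2) amounts to three linear equations, and (Q3), if present, to one more.

Suppose that no entry of $\mu$ is the sum of the other two. For $D=5$ we obtain at least $3$ independent elements $g$. But the corresponding part of $A_\mu$ is spanned by $\bar p_5$ and $\bar p_2\bar p_3$, a contradiction.

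Suppose that $\mu=(3,2,1)$. For $D=7$ we obtain at least $4$ independent elements. In this case the $\bar p_s$ are the power sums of six numbers with zero sum, so $\bar p_7$ is a polynomial in $\bar p_2,\dots,\bar p_6$. The corresponding part of $A_\mu$ is then spanned by $\bar p_2\bar p_5$, $\bar p_3\bar p_4$ and $\bar p_2^2\bar p_3$, again a contradiction.
\end{proof}

\begin{lemma}\label{quadruple}
Suppose that the entries of $\lambda$ take exactly the three distinct values $k+1$, $k$, $1$. Then $k+1$ occurs only once.
\end{lemma}

\begin{proof}
Put $\kappa=k+1$. Assume that $\lambda$ begins with $\mu=(\kappa,\kappa,k,1)$, and denote the first four variables by $x_1,x_2,y,z$. Let $H$ be the space of translation invariant forms $g$ of degree $7$ in these variables which are symmetric in $x_1,x_2$. These are the forms of degree $7$ in $y-z$, $x_1+x_2-2z$ and $(x_1-x_2)^2$, so $\dim H=8+6+4+2=20$.

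Put $f=(y-z)^2g$ and
$$
D_1=\kappa\partial_y-k\partial_{x_1},\qquad D_2=\kappa\partial_z-\partial_{x_2}.
$$
Then $(D_1f)(y,w,y,z)=(y-z)G_1$ and $(D_2f)(w,z,y,z)=(y-z)G_2$, where
\begin{align*}
G_1(w,y,z)&=\big(2\kappa g+(y-z)D_1g\big)(y,w,y,z),\\
G_2(w,y,z)&=\big(-2\kappa g+(y-z)D_2g\big)(w,z,y,z).
\end{align*}
The polynomial $f$ satisfies (Q2) for $\mu$ exactly when $G_1=G_2=0$. The pair $(G_1,G_2)$ lies in the $16$-dimensional space of pairs of translation invariant forms of degree $7$ in $w,y,z$. It satisfies three linear equations:
\begin{gather*}
(G_1+G_2)\big|_{y=z}=0,\\
2\,\partial_y(G_1+G_2)\big|_{y=z}=(\partial_y+\partial_z)G_1\big|_{y=z},\\
(\kappa\partial_z-\partial_w)\big[(y-z)G_1\big]\Big|_{w=z}=(\kappa\partial_y-k\partial_w)\big[(y-z)G_2\big]\Big|_{w=y}.
\end{gather*}
The first one follows from the symmetry of $g$. To check the second one, let $g_1,g_y,g_z$ be the derivatives of $g$ in $x_1,y,z$ at the point $(y,w,y,y)$. For $y=z$ we have
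\begin{gather*}
\partial_yG_1=2\kappa(g_1+g_y)+\kappa g_y-kg_1,\qquad
\partial_zG_1=2\kappa g_z-\kappa g_y+kg_1,\\
\partial_yG_2=-2\kappa g_y+\kappa g_z-g_1 .
\end{gather*}
So both sides are equal to $2\kappa(g_1+g_y+g_z)$. In the third equation both sides are equal to $(D_1D_2f)(y,z,y,z)$.

These equations are independent. Indeed, take $G_1=0$, and take for $G_2$ successively
$$
(w-y)^7,\qquad (y-z)(w-y)^6,\qquad (y-z)^6(y-w).
$$
We get a triangular matrix with non-zero diagonal, since $\kappa+k\ne0$ by admissibility. Hence the $g\in H$ with $G_1=G_2=0$ form a space of dimension at least $20-13=7$.

On the other hand, the translation invariant part of $A_\mu$ of degree $9$ is spanned by the $8$ monomials of this degree in $\bar p_2,\bar p_3,\dots$ The restrictions of $\bar p_3^3$ and $\bar p_2^3\bar p_3$ to $y=z$ are linearly independent, because there we have three equal weights. So the elements vanishing for $y=z$ form a space of dimension at most $6$. Thus there is a form $f\notin A_\mu$ which is divisible by $(y-z)^2$ and satisfies (Q1) and (Q2) for $\mu$.

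For a point $e$ over $\xi$ with four zero coordinates, let $f_e$ be $f$ in the corresponding four variables. For all other $e$ put $f_e=0$. This family satisfies (Q1) and (Q2) for $\lambda$.

By Lemma \ref{triple} we have $k\ne2,\frac12$. Together with admissibility this shows that the only relation $\lambda_l=\lambda_i+\lambda_j$ is the one between the weights $\kappa$, $k$ and $1$. Each $f_e$ vanishes on every hyperplane $x_i=x_j$ through $e$ with $\lambda_i=k$ and $\lambda_j=1$. So both sides of (Q3) are zero. Now Lemma \ref{descent} gives $f\in A_\mu$, a contradiction.
\end{proof}

We will use the following theorem of Etingof, Gorsky and Losev (\cite[Proposition 3.11]{EGL}, see also \cite[Theorem 2.1]{BCES}): for $r\ge1$,
\begin{equation}\label{EGL}
X_{(a^r,1^s)}\ \text{ is Cohen--Macaulay if and only if }\ a>s\ \text{ or }\ a\le2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
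By Lemma \ref{fin}, each of the conditions $1)$--$3)$ implies that $\lambda$ is admissible. Conditions $1)$ and $2)$ are equivalent by Lemma \ref{local}. Condition $1)$ implies $3)$ by Proposition \ref{S2}.

Let us show that $4)$ implies $1)$. For $(1^N)$ we have the symmetric polynomials. For $(2^n,1^m)$ we have the invariants of a finite group in a ring which is Cohen--Macaulay by \eqref{EGL}. Case b) follows from Theorem \ref{quasi}, and case c) from Proposition \ref{three}.

It remains to deduce $4)$ from $3)$. If all the weights are equal, there is nothing to prove.

Suppose that the weights take two values, so that $\lambda=(k^n,1^m)$ with $k\ne1$ and $-k\notin\Sigma_{n,m}$. If $k$ is $2$ or $\frac12$, we are in case a). Otherwise (Q3) is empty and $Q_\lambda=\Lambda_{n,m}$. Then $k\notin\Sigma_{n,m}$ by Theorem \ref{quasi}, and we are in case b).

Suppose that they take at least three values. By Lemma \ref{triple} we may assume that three of the values are $k+1$, $k$, $1$, where $k\ne1,2,\frac12$. Let $\nu$ be a fourth value. The same lemma applied to $k,1,\nu$ gives $\nu=\pm(k-1)$. Dividing all the weights by $k$ if necessary, we may assume that $\nu=k-1$. Then the lemma applied to $k+1,k-1,1$ gives $2k=1$, which is impossible. So there are exactly three values.

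By Lemma \ref{quadruple} we now have $\lambda=(k+1,k^n,1^m)$. Admissibility means that $-k\notin\Sigma_{n+1,m+1}$, and Proposition \ref{three} shows that $k\notin\Sigma_{n+1,m+1}$. So we are in case c).
\end{proof}

\section{Subspace arrangements}

The proof of Theorem \ref{arr} is based on an explicit function which is regular outside a subset of codimension two but is not a polynomial. Macaulay2 calculations in \cite{BCES} established the next proposition for the partitions $(3,2,2)$, $(3,3,2)$ and $(5,2,2)$.

\begin{proposition}\label{specht}
Let $u,v\ge2$ be integers such that $u\ne v$ and $u\ne2v$. Then $X=X_{(u,v,v)}$ is not Cohen--Macaulay.
\end{proposition}

\begin{proof}
Let $w_1,\dots,w_M$ be the coordinates, where $M=u+2v$. A component of $X$ is given by a splitting of the indices into one block of size $u$ and two blocks of size $v$. Denote the values of the coordinates on these blocks by $y$ and $z_1,z_2$. Then
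$$
\ell=2y-z_1-z_2
$$
is a well defined linear function on each component. Put $j=v+1$. Since $u\ge2$, we have $2j\le M$, and we can form the Specht polynomial
$$
\sigma=(w_1-w_2)(w_3-w_4)\cdots(w_{2j-1}-w_{2j}).
$$
We will prove that $\ell\sigma$ is regular on $X$ outside the line $w_1=\dots=w_M$, but is not the restriction of a polynomial. Since $\dim X=3$, this is impossible on a Cohen--Macaulay variety.

Let us prove the regularity. A point whose coordinates take three values lies on a single component. If they take two values, then the level sets have sizes $u,2v$ or $u+v,v$. These two possibilities are different because $u\ne v$.

In the first case, since $u\ne2v$, all the components through the point have the same block $B$ of size $u$. On all of them
$$
\ell=\frac2u\sum_{i\in B}w_i-\frac1v\sum_{i\notin B}w_i .
$$

In the second case let $B$ and $B'$ be the level sets of sizes $u+v$ and $v$. On every component through the point, $B'$ is a block, say with value $z_2$. Let $\bar w$ be the average of the $w_i$ over $B$. Then
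$$
\ell=\bar w-z_2+\frac{u+2v}{u+v}\,(y-z_1),
$$
where $\bar w$ and $z_2$ are given by the same linear forms on all these components. Since $j>|B'|$, one of the $j$ pairs of indices in $\sigma$ is contained in $B$. We may assume that it is $\{1,2\}$. On all these components we have
$$
(y-z_1)(w_1-w_2)=\frac{u+v}{v-u}\,(w_1-w_2)(w_1+w_2-2\bar w).
$$
Indeed, either $w_1=w_2$, or $w_1+w_2=y+z_1$. So $\ell\sigma$ is regular at this point too.

Now assume that $\ell\sigma$ is the restriction of a polynomial $G$. We can take $G$ homogeneous of degree $j+1$. The group $(S_2\wr S_j)\times S_{M-2j}$ preserves $\ell$ and multiplies $\sigma$ by a character. After averaging, $G$ transforms by the same character. Then $G=\sigma L$, where $L$ is an invariant linear form:
$$
L=\alpha\sum_{i\le2j}w_i+\beta\sum_{i>2j}w_i .
$$
If $u=2$, the second sum is empty, and we put $\beta=\alpha$.

On each component on which $\sigma\ne0$ we have $L=\ell$. Let $r_0,r_1,r_2$ be the numbers of indices $i\le2j$ in the blocks with values $y,z_1,z_2$. Comparing coefficients we obtain
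\begin{equation}\label{coef}
(\alpha-\beta)r_0+\beta u=2,\qquad (\alpha-\beta)r_1+\beta v=(\alpha-\beta)r_2+\beta v=-1 .
\end{equation}
There is such a component: put one pair of indices into the blocks $y,z_1$, one into $y,z_2$, and $v-1$ pairs into $z_1,z_2$. Since $u$ and $v$ are positive, \eqref{coef} shows that $\alpha\ne\beta$. In particular $u\ge3$.

But then there is also a component with two pairs in $y,z_1$, one in $y,z_2$, and $v-2$ in $z_1,z_2$. For this component $r_1=v$ and $r_2=v-1$, so \eqref{coef} gives $\alpha=\beta$. This contradiction proves the proposition.
\end{proof}

Besides \eqref{EGL}, we will use three known facts.

\smallskip
(i) The variety $X_{(2a,a^s)}$ is Cohen--Macaulay \cite[Theorem 5.1]{ER}.

(ii) For $b>c$ and $r,s\ge1$ the variety $X_{(b+c,b^r,c^s)}$ is not Cohen--Macaulay \cite[Theorem 1.2]{BCES}.

(iii) If $X_\mu$ is not Cohen--Macaulay and $l$ is not a sum of two or more parts of $\mu$, then $X_{\mu\cup l}$ is not Cohen--Macaulay \cite[Proposition 3.1]{BCES}.

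\begin{proof}[Proof of Theorem \ref{arr}]
The listed varieties are Cohen--Macaulay by \eqref{EGL} and (i).

Conversely, let $X_\lambda$ be Cohen--Macaulay. Then so is its ring of invariants $A_\lambda$. By Theorem \ref{main} and (ii), the parts of $\lambda$ take at most two values. If they are all equal, or if the smaller value is $1$, we apply \eqref{EGL}. So let $\lambda=(a^r,b^s)$, where $a>b\ge2$, $r,s\ge1$ and $r+s\ge3$.

Suppose that $r\ge2$. By Proposition \ref{specht} with $u=b$ and $v=a$, the variety $X_{(a,a,b)}$ is not Cohen--Macaulay. Let us add first the remaining parts $a$ and then the remaining parts $b$. At no step is the new part a sum of two or more old ones. So $X_\lambda$ is not Cohen--Macaulay by (iii), a contradiction.

Hence $r=1$. If $a\ne2b$, we start from $X_{(a,b,b)}$, add the remaining parts $b$, and reach a contradiction in the same way. Therefore $\lambda=(2b,b^s)$.
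\end{proof}

\section{Difference analogues}

Let $\Lambda^*_{n,m}$ be the algebra of $S_n\times S_m$-invariant polynomials which do not change under the shift
\begin{equation}\label{shift}
x_i\mapsto x_i+1,\qquad y_j\mapsto y_j-k
\end{equation}
of the points of the hyperplane $x_i=y_j$, for all $i,j$. This is the algebra of invariants of the super Weyl groupoid in the coordinates of \cite{Orb}. The orbits of the groupoid are the classes of the equivalence relation generated by these shifts and by $S_n\times S_m$. For $k\notin\mathbb Q$ the Harish-Chandra homomorphism identifies $\Lambda^*_{n,m}$ with the algebra of deformed CMS integrals \cite{SV,Ser}. The algebra $\Lambda^*_{n,m}$ contains the polynomials
$$
p^*_s=\sum_{i=1}^n\big[x_i^{s+1}-(x_i-k)^{s+1}\big]+\sum_{j=1}^m\big[(y_j+1)^{s+1}-y_j^{s+1}\big],\qquad s\ge1,
$$
whose leading terms are $(s+1)p_s$.

Sergeev and Veselov \cite[Theorems 1.1 and 1.2]{Orb} proved that all the orbits are finite exactly when $-k\notin\Sigma_{n,m}$, and that the $p_s^*$ separate the orbits exactly when $\pm k\notin\Sigma_{n,m}$. They conjectured that $\Lambda^*_{n,m}$ separates the orbits also for $k\in\Sigma_{n,m}$. They also asked whether the invariants of a groupoid with finite orbits are Cohen--Macaulay. The next theorem settles both points for this groupoid.

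\begin{thm}
$1)$ For every $k\ne0$ we have $\operatorname{gr}\Lambda^*_{n,m}=\Lambda_{n,m}$.

$2)$ If $-k\notin\Sigma_{n,m}$, then $\Lambda^*_{n,m}$ is Cohen--Macaulay and separates the orbits.

$3)$ The $p_s^*$ generate $\Lambda^*_{n,m}$ if and only if $k\notin\Sigma_{n,m}$.
\end{thm}

\begin{proof}
Define $d^*:C^r\to C^{r+1}$ in the same way as $d$, but take the difference of the values at $(x',y')=(z_i+1,z_i-k)$ and at $(x',y')=(z_i,z_i)$ instead of the derivative. These operations commute for different pairs of variables, so $d^*d^*=0$. The kernel of $d^*$ on $C^0$ is $\Lambda^*_{n,m}$. On a homogeneous polynomial, $d^*$ equals $d$ up to terms of lower degree. Hence $\operatorname{gr}\Lambda^*_{n,m}\subset\Lambda_{n,m}$.

Conversely, let $f\in\Lambda_{n,m}$ be homogeneous of degree $D$. Then $d^*f$ has degree at most $D-2$. Its leading term is killed by $d$, so by Theorem \ref{exact} it equals $dg$ for some homogeneous $g$ of degree at most $D-1$. Replacing $f$ by $f-g$ lowers the degree of $d^*f$. After finitely many steps we get an element of $\Lambda^*_{n,m}$ with leading term $f$. This proves the first statement.

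Let $-k\notin\Sigma_{n,m}$. By Theorem \ref{quasi}, $\Lambda_{n,m}$ is a free module of finite rank over $\C[p_1,\dots,p_N]$. Lifting a basis, we see that $\Lambda^*_{n,m}$ is free of finite rank over $B=\C[p_1^*,\dots,p_N^*]$. So it is Cohen--Macaulay.

The ring $P$ is finite over $B$, and $\Lambda^*_{n,m}$ is the kernel of a $B$-linear map from $P$ to a finite module. Each fibre of $\C^N\to\Spec B$ is a finite union of orbits. Take an orbit $O$ and complete at its image in $\Spec B$. The family which equals $1$ at the points of $O$ and $0$ at the other points of the fibre satisfies the defining equations. So it lies in the completion of $\Lambda_{n,m}^*$. Approximating it, we get an element of $\Lambda^*_{n,m}$ which equals $1$ on $O$ and $0$ on the rest of the fibre. Orbits in different fibres are separated by $B$. This proves the second statement.

If $k\notin\Sigma_{n,m}$, then the leading terms of the $p_s^*$ generate $\operatorname{gr}\Lambda^*_{n,m}$ by Theorem \ref{quasi}. If $k\in\Sigma_{n,m}$, then $\Lambda^*_{n,m}$ separates the orbits and the $p_s^*$ do not. This proves the third statement.
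\end{proof}

Now let $q,t\in\C^*$ be not roots of unity, and let $A_{n,m}(q,t)$ be the algebra generated by
$$
p_s(q,t)=\frac{q^s-1}{1-t^s}\,(x_1^s+\dots+x_n^s)+y_1^s+\dots+y_m^s,\qquad s\ge1 .
$$
It was introduced in \cite{SVq} in connection with the deformed Macdonald--Ruijsenaars operators. It is finitely generated if and only if $q^b\ne t^a$ for all $1\le a\le m$, $1\le b\le n$, and in that case $P$ is a finite module over it \cite[Proposition 3.1 and Theorem 3.2]{ER}. Etingof and Rains proved that it is Cohen--Macaulay with Hilbert series $h_{n,m}$ outside a countable union of curves in the $(q,t)$-plane. The following theorem confirms the exceptional set which they predicted \cite[Remark 3.4]{ER}.

\begin{thm}
The algebra $A_{n,m}(q,t)$ is Cohen--Macaulay with Hilbert series $h_{n,m}$ if and only if $q^b\ne t^{\pm a}$ for all $1\le a\le m$ and $1\le b\le n$.
\end{thm}

\begin{proof}
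We may assume that the algebra is finitely generated. Define $F_l$ by
$$
U(tz)V(qz)-U(z)V(z)=\sum_{l\ge1}F_lz^l .
$$
Then \eqref{F} holds with $c_{ij}=t^iq^j-1$. The solutions of $t^iq^j=1$ form a subgroup of $\Z^2$ which meets the coordinate axes only at $0$. So this subgroup is cyclic, and $(*)$ holds. Therefore Lemmas \ref{regular}, \ref{torsion} and \ref{wiebe} remain valid.

In the proof of Theorem \ref{exact} take $\Theta(z)=\sum_l\theta_lz^l$. The dual complex then has terms $z_1\cdots z_rC^r$. Its differential is built from the difference of the values at $(x',y')=(tz_i,qz_i)$ and at $(x',y')=(z_i,z_i)$, and it is linear over $A_{n,m}(q,t)$. As in Corollary \ref{CMq}, its kernel $\Lambda$ in degree zero is Cohen--Macaulay with Hilbert series $h_{n,m}$.

Lemma \ref{kernel} also remains valid, if in \eqref{psi} we replace $k\tau(z)$ by $\sum_s\frac{q^s-1}{1-t^s}\tau_sz^s$. So $A_{n,m}(q,t)=\Lambda$ if and only if $t^aq^b\ne1$ for all $1\le a\le m$ and $1\le b\le n$. Otherwise $A_{n,m}(q,t)$ is a proper graded subalgebra of $\Lambda$ and has a different Hilbert series.
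\end{proof}

\section{Concluding remarks}

Etingof and Rains \cite{ER} suggested that an algebra of generalised power sums can be Cohen--Macaulay only when it is related to quasi-invariance conditions on hyperplanes. For constant weights Theorem \ref{main} gives this principle an exact form, together with its converse.

It was noticed in \cite{Orb} that the set $\pm\Sigma_{n,m}$ governs both the separation of orbits and, conjecturally, the Cohen--Macaulay property. The ring $R$ explains this coincidence. For $-k\in\Sigma_{n,m}$ finiteness is lost. For $k\in\Sigma_{n,m}$ the solution $U=z^a$, $V=z^b$ produces quasi-invariants which are not polynomials in the power sums.

In the proof of Theorem \ref{main}, Cherednik algebras enter only through the case $(2^n,1^m)$. It would be useful to obtain this case, and more generally the statement \eqref{EGL}, from a resolution similar to \eqref{res}. Another natural problem is to relate \eqref{res} to the action of the deformed CMS integrals, and to use it for the spectral decomposition of $\Lambda^\pm_{n,m}$ at positive rational $k$.

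\begin{thebibliography}{99}

\bibitem{Av} L.L. Avramov, {\it Complete intersections and symmetric algebras.} J. Algebra {\bf 73} (1981), 248--263.

\bibitem{BCES} A. Brookner, D. Corwin, P. Etingof, S.V. Sam, {\it On Cohen--Macaulayness of $S_n$-invariant subspace arrangements.} Int. Math. Res. Not. (2016), 2104--2126; arXiv:1410.5096.

\bibitem{BH} W. Bruns, J. Herzog, {\it Cohen--Macaulay rings.} Revised edition, Cambridge University Press, 1998.

\bibitem{DF} I. Dumanski, E. Feigin, {\it Reduced arc schemes for Veronese embeddings and global Demazure modules.} arXiv:1912.07988.

\bibitem{DFMM} I. Dumanski, E. Feigin, I. Makedonskyi, I. Makhlin, {\it On reduced arc spaces of toric varieties.} arXiv:2208.10432.

\bibitem{EGL} P. Etingof, E. Gorsky, I. Losev, {\it Representations of rational Cherednik algebras with minimal support and torus knots.} Adv. Math. {\bf 277} (2015), 124--180.

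\bibitem{ER} P. Etingof, E. Rains, with an appendix by M. Feigin, {\it On Cohen--Macaulayness of algebras generated by generalized power sums.} Comm. Math. Phys. {\bf 347} (2016), 163--182; arXiv:1507.07485.

\bibitem{FS} B.L. Feigin, A.V. Stoyanovsky, {\it Functional models for representations of current algebras and semi-infinite Schubert cells.} Funct. Anal. Appl. {\bf 28} (1994), 55--72.

\bibitem{Ser} A.N. Sergeev, {\it Super Jack--Laurent polynomials.} arXiv preprint, December 2017.

\bibitem{SV} A.N. Sergeev, A.P. Veselov, {\it Deformed quantum Calogero--Moser problems and Lie superalgebras.} Comm. Math. Phys. {\bf 245} (2004), 249--278.

\bibitem{SVq} A.N. Sergeev, A.P. Veselov, {\it Deformed Macdonald--Ruijsenaars operators and super Macdonald polynomials.} Comm. Math. Phys. {\bf 288} (2009), 653--675.

\bibitem{Orb} A.N. Sergeev, A.P. Veselov, {\it Orbits and invariants of super Weyl groupoid.} Int. Math. Res. Not. (2017); arXiv:1504.08310.

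\end{thebibliography}

\end{document}
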